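# CONVERGENCE OF THE STANDARD NINE-POINT FINITE DIFFERENCE METHOD FOR THE MONGE–AMPÈRE EQUATION WITH NONSMOOTH SOLUTIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the central nine-point discretisation of the planar Monge–Ampère equation on a square, with the root selection of Benamou, Froese and Oberman. This scheme is not monotone, and its observed convergence to singular solutions has lacked a proof. We show that it has exactly one solution on every grid, and that both of its classical iterative solvers converge from every initial guess. The discrete solutions converge uniformly to the Aleksandrov solution for all admissible continuous boundary data and all nonnegative integrable right-hand sides. We also prove an error bound of order $h^{1/4}|\log h|$ under assumptions on the data alone. The main tool is a discrete Miranda–Talenti estimate with concave weights, which takes the place of the maximum principle.

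## 1 Introduction

This paper concerns the simplest finite difference approximation of the following Monge–Ampère (MA) problem on $\Omega=(0,1)^2$. Find a convex function $u\in C(\overline\Omega)$ such that
$$\det D^2u=f\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega.\tag{1.1}$$
With $d(x):=\operatorname{dist}(x,\mathbb R^2\setminus\Omega)$, our assumptions on the data are
$$f\ge0,\qquad\int_\Omega d\,f<\infty,\tag{1.2}$$
$$g\in C(\partial\Omega)\text{ is convex on each side of }\Omega.\tag{1.3}$$
Condition (1.3) is necessary for a solution to exist.

The equation is understood in the sense of Aleksandrov. That is, $\mu_u=f\,dx$, where $\mu_u(E):=|\partial u(E)|$ is the Monge–Ampère measure. For $f\in C(\overline\Omega)$ this agrees with the notion of viscosity solution. We use three standard facts about convex functions (cf. [11, Chapter 2]).

- **(A1)** One has $\mu_{w+\tilde w}\ge\mu_w+\mu_{\tilde w}$, and $\mu_w=\det D^2w\,dx$ if $w\in C^2$.
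- **(A2)** If $w_k\to w$ locally uniformly in an open set, then $\int\phi\,d\mu_{w_k}\to\int\phi\,d\mu_w$ for every continuous $\phi$ with compact support in that set.
- **(A3)** If $w,\tilde w\in C(\overline\Omega)$, $\mu_w\ge\mu_{\tilde w}$ in $\Omega$, and $w\le\tilde w$ on $\partial\Omega$, then $w\le\tilde w$ in $\Omega$.

By (A3), problem (1.1) has at most one solution. Its existence will also follow from our convergence proof.

**Regularity:** Under (1.2)–(1.3) the solution need not belong to $C^1(\Omega)$ or to $H^2_{\rm loc}(\Omega)$. For example, the absolute value of an affine function solves the equation with $f=0$. Even for $f=1$ and $g=0$, the solution is not in $C^2(\overline\Omega)$. An analysis based on linearisation about $u$ is therefore unavailable.

Let $h=1/N$ with $N\ge2$, and set $\Omega_h:=\Omega\cap h\mathbb Z^2$ and $\partial\Omega_h:=\partial\Omega\cap h\mathbb Z^2$. The discrete Hessian $D_h^2v(x)$ is the symmetric matrix with entries
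$$\delta_{ii}v(x):=\frac{v(x+he_i)-2v(x)+v(x-he_i)}{h^2},\qquad
\delta_{12}v(x):=\frac1{4h^2}\sum_{s,t=\pm1}st\,v(x+she_1+the_2).$$
Its trace is the five-point Laplacian $\Delta_hv$. Given $f_h:\Omega_h\to[0,\infty)$, the standard scheme is
$$\det D_h^2u_h=f_h\ \text{ and }\ D_h^2u_h\ge0\quad\text{in }\Omega_h,\qquad u_h=g\quad\text{on }\partial\Omega_h.\tag{1.4}$$
Without the sign condition, the system can have many solutions [8].

Let $a_1,\dots,a_4$ be the means of $u_h$ over the two neighbours of $x$ in the horizontal, vertical and two diagonal directions. The determinant equation is quadratic in $u_h(x)$, and the sign condition selects the smaller root:
$$u_h(x)=\tfrac12(a_1+a_2)-\tfrac12\Big((a_1-a_2)^2+\tfrac14(a_3-a_4)^2+h^4f_h(x)\Big)^{1/2}.\tag{1.5}$$
Symmetric $2\times2$ matrices satisfy $(\operatorname{Tr}A)^2=|A|^2+2\det A$, where $|\cdot|$ is the Frobenius norm. Thus another equivalent form is
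$$\Delta_hu_h=\big(|D_h^2u_h|^2+2f_h\big)^{1/2}.\tag{1.6}$$
Benamou, Froese and Oberman [4] solved (1.5) by Gauss–Seidel sweeps, and (1.6) by repeated Poisson solves. They observed convergence even for singular and degenerate examples, but gave no proof.

The difficulty is that (1.5) is not monotone in the diagonal neighbours, so the Barles–Souganidis theorem [2] does not apply. Moreover, no fixed stencil supports monotone consistent approximations of all elliptic operators [18]. Convergence to nonsmooth solutions has therefore been proved for other methods. These include the geometric method [22], wide stencil and two-scale methods [3, 9, 20, 21], and filtered methods [12]. The narrow stencil method of [10] for Hamilton–Jacobi–Bellman (HJB) equations relies on added stabilisation terms.

For (1.4) itself, the closest work we know is that of Awanou [1], which rests on the analysis of smooth nondegenerate solutions. In the nonsmooth case the data are regularised, the scheme is posed on a subdomain, and convergence is proved to the solution of the approximate problem.

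Our starting point is an idea of Brenner and Kawecki [6], who build on [19, 24]. They write the planar MA equation in Krylov's HJB form [16]. They then obtain a uniquely solvable $C^0$ finite element method by combining the Cordes condition with a discrete version of the Miranda–Talenti estimate
$$\|D^2v\|_{L^2(\Omega)}\le\|\Delta v\|_{L^2(\Omega)},\quad\text{equivalently}\quad\int_\Omega\det D^2v\ge0,\qquad v\in H^2(\Omega)\cap H_0^1(\Omega).\tag{1.7}$$
No maximum principle is involved. To have a strict Cordes condition they truncate the control set, which is exact for uniformly convex solutions in $W^{2,\infty}(\Omega)$. Gallistl and Tran [13] reach nonsmooth solutions by treating such a truncation as a regularisation. See [5, 23] for recent virtual element and least-squares methods for fully nonlinear equations.

The scheme (1.4) contains no truncation. What remains of the Cordes condition is its limiting case,
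$$\det(A-B)\le\big(\sqrt{\det A}-\sqrt{\det B}\big)^2\qquad\text{for symmetric }A,B\ge0.\tag{1.8}$$
This follows from $\det(A-B)=\det A+\det B-\operatorname{Cof}A:B$ and $\operatorname{Cof}A:B\ge2\sqrt{\det A\det B}$. When $\det A=\det B$, it says only that $|\operatorname{Tr}(A-B)|\le|A-B|$. Coercivity must therefore come from a stronger form of (1.7), and we supply such a form.

To state the result, extend $f_h$ by the value $f_h(x)$ to $S_x:=x+(-h/2,h/2)^2$ for each $x\in\Omega_h$, and by zero elsewhere. We require that
$$\int_\Omega d\,|f_h-f|\to0\quad\text{as }h\to0.\tag{1.9}$$
This holds if $f_h(x)$ is the mean of $f$ over $S_x$, by the density of $C_c(\Omega)$ and the bounds $d(x)/2\le d\le3d(x)/2$ on $S_x$. It also holds for the point values of any $f\in C(\overline\Omega)$.

**Theorem 1.1.** *Assume (1.2)–(1.3).*

1. *For every $h$ and every $f_h\ge0$, the scheme (1.4) has a unique solution $u_h$. The Poisson iteration and the lexicographic Gauss–Seidel iteration both converge to it from every initial guess.*
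2. *If (1.9) holds, then $\max_{\Omega_h}|u-u_h|\to0$ as $h\to0$, where $u$ is the Aleksandrov solution of (1.1).*
3. *If $g$ is Lipschitz, $f\in L^\infty(\Omega)\cap BV(\Omega)$, and $f_h(x)$ is the mean of $f$ over $S_x$, then $\max_{\Omega_h}|u-u_h|\le Ch^{1/4}|\log h|$.*

**Contributions:** To our knowledge, Theorem 1.1 is the first convergence result for the unmodified scheme (1.4) that covers nonsmooth solutions. It requires no regularisation, stabilisation, positivity of $f$, or strict convexity of $u$. The main new ingredient is a weighted discrete Miranda–Talenti estimate (Theorem 2.3). It yields maximum norm stability with absolute constants (Theorem 2.5). It also yields an Aleksandrov estimate for central differences without diagonal dominance (Theorem 5.1).

**Domain assumptions:** We work on a square, as in [4], so that the stencil needs no modification at the boundary. A rectangle divided into $N\times N$ equal cells reduces to this case by scaling the coordinates.

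Section 2 treats well-posedness and stability, and Section 3 proves convergence and the error estimate. The two solvers are analysed in Section 4. Section 5 gives the application to linear equations, and Section 6 records the limits of our results.

## 2 The Discrete Problem

Let $V_h$ be the space of continuous functions on $\overline\Omega$ that are bilinear on each grid cell, and let $V_{h,0}:=V_h\cap H_0^1(\Omega)$. We identify grid functions with elements of $V_h$. We write $I_h$ for nodal interpolation, and set
$$\|v\|_h^2:=h^2\sum_{x\in\Omega_h}|v(x)|^2.$$
In this section the boundary values in (1.4) may be arbitrary.

Discrete forms of (1.7) on rectangles are classical (cf. [15]). For the central mixed difference, the constant is strictly less than one.

**Lemma 2.1.** *Every $v\in V_{h,0}$ satisfies $\|D_h^2v\|_h^2\le(1-h^2)\|\Delta_hv\|_h^2$.*

*Proof:* In one dimension, with zero boundary values, let $L$ be the negative second difference matrix and $G$ the central first difference matrix. The eigenvalues of $L$ are $\lambda_j=4s_j/h^2$, where $s_j=\sin^2(j\pi h/2)$ and $1\le j<N$.

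If $w'_\pm$ denote the one-sided difference quotients of $w$, then at each interior node
$$(Gw)^2=\tfrac12\big((w'_+)^2+(w'_-)^2\big)-\tfrac{h^2}4(Lw)^2.$$
Summation gives $G^TG\le P:=L-\frac{h^2}4L^2$, and hence $G^TG\otimes G^TG\le P\otimes P$.

Now $\delta_{12}=G\otimes G$. Let $v_{jk}$ be the coefficients of $v$ in the orthonormal tensor product eigenbasis. Then
$$\|\Delta_hv\|_h^2-\|D_h^2v\|_h^2=2h^2\sum_{\Omega_h}\det D_h^2v\ge2\sum_{j,k}\lambda_j\lambda_k\big(1-(1-s_j)(1-s_k)\big)v_{jk}^2.$$
For $j\le k$, the coefficient of $v_{jk}^2$ is at least
$$2\lambda_j\lambda_ks_k=2s_j\lambda_k^2\ge\tfrac12s_1(\lambda_j+\lambda_k)^2,$$
and the case $j\ge k$ is symmetric. Finally, $s_1\ge2h^2$ because $h\le1/2$. $\square$

For $w\in V_h$, define $\mathcal Tw\in V_h$ by
$$\Delta_h\mathcal Tw=\big(|D_h^2w|^2+2f_h\big)^{1/2}\quad\text{in }\Omega_h,\qquad\mathcal Tw=g\quad\text{on }\partial\Omega_h.\tag{2.1}$$

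**Theorem 2.2.** *For every $f_h\ge0$ and all boundary values, (1.4) has exactly one solution.*

*Proof:* By (1.6), the solutions are the fixed points of $\mathcal T$. The map $A\mapsto(|A|^2+2f_h)^{1/2}$ has Lipschitz constant one. Thus, if $w=\tilde w=g$ on $\partial\Omega_h$, Lemma 2.1 gives
$$\|\Delta_h(\mathcal Tw-\mathcal T\tilde w)\|_h\le\|D_h^2(w-\tilde w)\|_h\le\sqrt{1-h^2}\,\|\Delta_h(w-\tilde w)\|_h.\tag{2.2}$$
Banach's fixed point theorem applies. $\square$

The gain in Lemma 2.1 disappears as $h\to0$. We obtain a uniform gain by introducing weights.

By a *weight* we mean a nonnegative function $\phi\in C(\mathbb R^2)$ that vanishes outside $\Omega$ and is $C^2$ on the closure of each piece of a finite polygonal partition of $\Omega$. The partition need not be related to the grid. Let $\mathscr E$ be its set of edges, including those on $\partial\Omega$.

On an edge, $\partial_\tau$ denotes the tangential derivative, and $[\![\partial_n\phi]\!]$ is the sum of the outward normal derivatives from the two sides. This jump is nonnegative across a concave ridge. With $D^2\phi$ taken piecewise, set
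$$Q_\phi(w):=\sum_{e\in\mathscr E}\int_e[\![\partial_n\phi]\!]\,(\partial_\tau w)^2-\int_\Omega\operatorname{Cof}(D^2\phi)\nabla w\cdot\nabla w.$$

For smooth $w$ we recall the "very weak" form of the Hessian determinant (cf. [14]):
$$2\det D^2w=2\partial_{12}(\partial_1w\,\partial_2w)-\partial_{22}\big((\partial_1w)^2\big)-\partial_{11}\big((\partial_2w)^2\big).$$
The singular part of the distributional Hessian of $\phi$ has density $-[\![\partial_n\phi]\!]\,n\otimes n$ on the edges, and $\operatorname{Cof}(n\otimes n)=\tau\otimes\tau$. Therefore, if $w$ is smooth near the support of $\phi$,
$$2\int_\Omega\phi\det D^2w=Q_\phi(w).\tag{2.3}$$

**Theorem 2.3.** *For every weight $\phi$ and every $v\in V_h$,*
$$2h^2\sum_{\Omega_h}\phi\det D_h^2v\ \ge\ Q_\phi(v)+2\int_\Omega(\phi-I_h\phi)(\partial_{12}v)^2.\tag{2.4}$$
*The last integral is nonnegative if, on each grid cell, $\phi$ is concave or bilinear.*

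*Proof:* Extend $v$ to a continuous piecewise bilinear function on $\mathbb R^2$. Let $v_\eta$ be its convolution with $\varrho_\eta(y_1)\varrho_\eta(y_2)$, where $\varrho_\eta$ is a standard mollifier supported in $(-\eta,\eta)$ and $\eta<h/2$. We let $\eta\to0$ in (2.3) with $w=v_\eta$.

The function $\partial_{11}v_\eta$ is supported within distance $\eta$ of the vertical grid lines, and $\partial_{22}v_\eta$ within distance $\eta$ of the horizontal ones. Their product is thus supported in the squares $x+[-\eta,\eta]^2$ about the nodes. On such a square,
$$\partial_{ii}v_\eta(y)=h\,\varrho_\eta(y_i-x_i)\big(\delta_{ii}v(x)+O(\eta)\big),\qquad i=1,2.$$
Moreover, $\partial_{12}v_\eta\to\partial_{12}v$ and $\nabla v_\eta\to\nabla v$ boundedly, at every point off the grid lines.

On each $e\in\mathscr E$ we also have $\partial_\tau v_\eta\to\partial_\tau v$ boundedly and almost everywhere. This includes edges lying on a grid line, since the derivative along such a line is continuous across it away from the nodes. As $\phi$ vanishes at all nodes outside $\Omega_h$, the limit of (2.3) is
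$$Q_\phi(v)=2h^2\sum_{\Omega_h}\phi\,\delta_{11}v\,\delta_{22}v-2\int_\Omega\phi\,(\partial_{12}v)^2.\tag{2.5}$$

On a cell $K$, the derivative $\partial_{12}v$ is a constant $c_K$, and $\delta_{12}v(x)$ is the mean of $c_K$ over the four cells at $x$. Since $\phi\ge0$, Jensen's inequality gives
$$h^2\sum_{\Omega_h}\phi\,(\delta_{12}v)^2\le\sum_Kc_K^2\,\frac{h^2}4\sum_{x\text{ vertex of }K}\phi(x)=\int_\Omega I_h\phi\,(\partial_{12}v)^2.$$
Together with (2.5), this proves (2.4).

The bilinear nodal basis functions are nonnegative and reproduce affine functions. Hence $\phi\ge I_h\phi$ on any cell where $\phi$ is concave. $\square$

**Corollary 2.4.** *For every $v\in V_h$ and $z\in\Omega_h$,*
$$|v(z)|\le\|v\|_{L^\infty(\partial\Omega)}+\tfrac12\|\partial_\tau v\|_{L^2(\partial\Omega)}+\Big(\frac{h^2}2\sum_{x\in\Omega_h}\min\{d(x),d(z)\}\big(\det D_h^2v(x)\big)^+\Big)^{1/2}.$$

*Proof:* Let $\Gamma$ range over the four sides of $\Omega$. We use the pyramid
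$$\phi(x):=\min_\Gamma\frac{\operatorname{dist}(x,\Gamma)}{\operatorname{dist}(z,\Gamma)},\qquad x\in\overline\Omega.$$
It is concave on $\overline\Omega$, and affine on each of the four triangles with vertex $z$ and base $\Gamma$. On $\Gamma$, its jump is $-1/\operatorname{dist}(z,\Gamma)$.

For a corner $y$ of $\Omega$, put $A_y:=|z_1-y_1||z_2-y_2|$. On the segment $[y,z]$ the jump is $|z-y|/A_y$. By the Cauchy–Schwarz inequality, this segment contributes at least $(v(z)-v(y))^2/A_y$ to $Q_\phi(v)$. Theorem 2.3 therefore gives
$$\sum_y\frac{(v(z)-v(y))^2}{A_y}\le2h^2\sum_{\Omega_h}\phi\det D_h^2v+\sum_\Gamma\frac{\|\partial_\tau v\|^2_{L^2(\Gamma)}}{\operatorname{dist}(z,\Gamma)}.$$

Multiply by $\beta:=z_1(1-z_1)z_2(1-z_2)$. Since $\sum_y\beta/A_y=1$, the left-hand side is then at least $\min_y(v(z)-v(y))^2$. For each side we have $\beta\le\frac14\operatorname{dist}(z,\Gamma)$. As $\phi\le1$, it follows that $\beta\phi(x)\le\frac14\min\{d(x),d(z)\}$. Taking square roots completes the proof. $\square$

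Inserting (1.8) into Corollary 2.4, we obtain the stability of the scheme.

**Theorem 2.5.** *Let $u_h$ and $\tilde u_h$ solve (1.4) with right-hand sides $f_h,\tilde f_h\ge0$ and arbitrary boundary values. Then $v:=u_h-\tilde u_h$ satisfies, for all $z\in\Omega_h$,*
$$|v(z)|\le\|v\|_{L^\infty(\partial\Omega)}+\tfrac12\|\partial_\tau v\|_{L^2(\partial\Omega)}+\Big(\frac{h^2}2\sum_{\Omega_h}\min\{d,d(z)\}\big(f_h^{1/2}-\tilde f_h^{1/2}\big)^2\Big)^{1/2}.$$

We shall often combine this with the inequality $(\sqrt a-\sqrt b)^2\le|a-b|$.

## 3 Convergence Analysis

In this section the boundary data satisfy (1.3). A solution of (1.4) is then convex along every grid line, including the boundary lines. As an element of $V_h$, it is therefore convex in each variable separately.

We shall use the following elementary bounds for a convex function $\psi$ on $[0,1]$ with $|\psi|\le M$:
$$|\psi'(t)|\le\frac{2M}{\min\{t,1-t\}},\qquad\int_0^1|\psi'|\le4M,\qquad\int_0^1\min\{t,1-t\}|\psi'(t)|^2\,dt\le8M^2.\tag{3.1}$$

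### 3.1 Behaviour at the Boundary

Barrier arguments are not available for (1.4), and a function satisfying (1.3) need not lie in $H^1(\partial\Omega)$. We instead compare the discrete solution with its own restrictions to grid lines. Let $\omega$ be the modulus of continuity of $g$.

**Lemma 3.1.** *Let $w$ solve (1.4) with $f_h=0$, and put $M:=\|w\|_{L^\infty(\Omega)}$. If $z\in\Omega_h$ and $z'$ is a nearest point of $\partial\Omega$, then*
$$|w(z)-g(z')|\le C\Big(\omega\big(d(z)^{1/2}\big)+M\,d(z)^{1/4}\Big),$$
*where $C$ is an absolute constant.*

*Proof:* By symmetry we may take $z'=(z_1,0)$. The claim is trivial if $z_2\ge1/8$, so assume $h\le z_2<1/8$. Fix $a\in h\mathbb Z\cap[1/4,3/8]$.

Define
$$\gamma(t):=(\partial_2w(0,t))^-+(\partial_2w(1,t))^-\quad\text{for }0<t<1,$$
and $\gamma(t):=0$ for $t\ge1$, where $r^-:=\max\{-r,0\}$. This function is nonnegative, nonincreasing, and constant on $(0,h)$. Furthermore,
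$$\int_0^\infty\gamma\le4M,\qquad\int_0^t\gamma\le2\omega(t)\quad\text{for }t\in h\mathbb Z\cap[0,1].\tag{3.2}$$

*Step 1.* We claim that for $s,t\in h\mathbb Z$ with $0\le s<t\le z_2$,
$$|w(z_1,t)-w(z_1,s)|\le t^{1/2}\big(\|\gamma\|_{L^2(s,\infty)}+CM\big).\tag{3.3}$$
Set $v(x):=w(x)-w(x_1,s)$. Then $v\in V_h$ vanishes on the line $x_2=s$, and
$$\det D_h^2v(x)=\det D_h^2w(x)-\delta_{11}w(x_1,s)\,\delta_{22}w(x)\le0\quad\text{in }\Omega_h.$$
Let $\Lambda(x_1):=\min\{(1-z_1)x_1,\ z_1(1-x_1)\}$. For $0\le x_1\le1$, define
$$\phi(x):=\begin{cases}\min\Big\{\Lambda(x_1),\ \Lambda(z_1)\dfrac{x_2-s}{t-s}\Big\},&s\le x_2\le a,\\[2mm]\Lambda(x_1)\,(2a-x_2)/a,&a\le x_2\le2a,\end{cases}$$
and let $\phi=0$ elsewhere. This weight is concave or bilinear on each cell, so Theorem 2.3 gives $Q_\phi(v)\le0$. The contributions to $Q_\phi(v)$ are as follows.

- The ridge $e$ from $(0,s)$ to $(z_1,t)$ has jump $(1-z_1)|e|/(t-s)$. The ridge $e'$ from $(1,s)$ to $(z_1,t)$ has jump $z_1|e'|/(t-s)$. Together they contribute at least $v(z_1,t)^2/(t-s)$.
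- The ridges on $x_1=z_1$ and on $x_2=a$ have nonnegative jumps. The edge on $x_2=s$ contributes zero.
- On the two vertical sides the jump is at least $-1$, and $\partial_\tau v=\pm\partial_2w$. By convexity, $\partial_2w\le8M$ for $x_2\le3/4$. These sides contribute at least $-\|\gamma\|_{L^2(s,\infty)}^2-CM^2$.
- On $x_2=2a$ the jump is $-\Lambda/a\ge-4\min\{x_1,1-x_1\}$. By (3.1), the contribution is at least $-CM^2$.
- The piecewise Hessian of $\phi$ vanishes unless $a<x_2<2a$. In that strip $\partial_{11}\phi=\partial_{22}\phi=0$ and $|\partial_{12}\phi|\le4$. Also, (3.1) gives $|\partial_2v|\le8M$ and $\int_0^1|\partial_1v|\,dx_1\le8M$ there. The area term is thus at least $-CM^2$.

Adding these bounds proves (3.3).

*Step 2.* Let $t_0:=0$. For $j\ge1$, put $t_j:=2^{j-1}h$ and $\alpha_j:=\int_{t_{j-1}}^{t_j}\gamma$. We have $\gamma=\alpha_1/t_1$ on $(0,t_1)$, and by monotonicity $\gamma\le2\alpha_j/t_j$ on $(t_j,t_{j+1})$. Hence
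$$\|\gamma\|_{L^2(t_k,\infty)}\le3\sum_{j\ge\max\{k,1\}}\alpha_jt_j^{-1/2},\qquad k\ge0.$$
Apply (3.3) with $s=t_k$ and $t=\min\{t_{k+1},z_2\}$, for every $k$ with $t_k<z_2$. Adding, and summing the geometric series in $k$, we find
$$|w(z)-g(z')|\le C\sum_{j\ge1}\alpha_j\min\{1,(z_2/t_j)^{1/2}\}+CMz_2^{1/2}.$$
By (3.2), the terms with $t_j\le z_2^{1/2}$ sum to at most $2\omega(z_2^{1/2})$. The remaining terms sum to at most $4Mz_2^{1/4}$. $\square$

### 3.2 Convergence to the Aleksandrov Solution

We next identify interior limits. Theorem 2.3 bounds their Monge–Ampère measure from above, and the HJB form of the equation bounds it from below. Let $\rho_\varepsilon$ be a standard mollifier supported in the disc of radius $\varepsilon$.

**Lemma 3.2.** *Along a sequence $h\to0$, let $u_h$ be uniformly bounded solutions of (1.4), whose boundary data satisfy (1.3) and may depend on $h$. Suppose that $f_h\to f$ in $L^1_{\rm loc}(\Omega)$. Then a subsequence converges locally uniformly in $\Omega$ to a convex function $u$ with $\mu_u=f\,dx$. Moreover,*
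$$A:D^2u\ge2\sqrt{f\det A}\quad\text{in the sense of distributions, for every symmetric }A\ge0.\tag{3.4}$$

*Proof:* By (3.1), the functions $u_h$ are locally uniformly Lipschitz. Thus a subsequence converges locally uniformly to some $u$.

Let $0\le\phi\in C_c^\infty(\Omega)$. At each node we have $A:D_h^2u_h\ge2\sqrt{f_h\det A}$. For small $h$, summation by parts gives
$$h^2\sum_{\Omega_h}u_h\,A:D_h^2\phi\ge2h^2\sum_{\Omega_h}\phi\sqrt{f_h\det A}.$$
Since $\sqrt{f_h}\to\sqrt f$ in $L^2_{\rm loc}(\Omega)$, the limit is (3.4). In particular, $u$ is convex.

Mollifying (3.4) and taking the infimum over $A$ with $\det A=1$, we obtain
$$\det D^2(u*\rho_\varepsilon)\ge(\sqrt f*\rho_\varepsilon)^2\quad\text{where }d>\varepsilon.\tag{3.5}$$
Letting $\varepsilon\to0$ and using (A2) gives $\mu_u\ge f\,dx$.

For the reverse inequality, recall that if convex functions of one variable converge pointwise, their derivatives converge wherever the limit is differentiable. Separate convexity therefore gives $\nabla u_h\to\nabla u$ almost everywhere. By (3.1), the convergence also holds in $L^2_{\rm loc}(\Omega)$. Consequently
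$$Q_\phi(u_h)\to Q_\phi(u)=2\int\phi\,d\mu_u,$$
where the equality follows from (2.3) applied to $u*\rho_\varepsilon$, and (A2).

It remains to treat the last term of (2.4). On a cell $K$, the function $\partial_1u_h$ is affine in $x_2$, with slope $c_K=\partial_{12}u_h$. If $m_K$ is the mean of $\partial_1u$ over $K$, then
$$h^4c_K^2\le12\|\partial_1u_h-m_K\|_{L^2(K)}^2.$$
Since $|\phi-I_h\phi|\le Ch^2$, it follows that
$$\int_\Omega|\phi-I_h\phi|(\partial_{12}u_h)^2\le C\sum_{K\cap\operatorname{supp}\phi\ne\emptyset}\|\partial_1u_h-m_K\|_{L^2(K)}^2\to0.$$
Passing to the limit in (2.4) gives $\int\phi f\ge\int\phi\,d\mu_u$. $\square$

**Theorem 3.3.** *Assume (1.2), (1.3) and (1.9). Then (1.1) has a unique Aleksandrov solution $u$, and $\|u-u_h\|_{L^\infty(\Omega)}\to0$.*

*Proof:* Let $w_h$ solve (1.4) with right-hand side zero and boundary data $g$. We first show that $M_h:=\|w_h\|_{L^\infty(\Omega)}$ is bounded.

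Suppose that $M_h\to\infty$ along a sequence. The function $w_h/M_h$ solves (1.4) with data $0$ and $g/M_h$. By Lemma 3.1,
$$|w_h|/M_h\le Cd^{1/4}+C\|g\|_{L^\infty(\partial\Omega)}/M_h\quad\text{at all nodes}.\tag{3.6}$$
By Lemma 3.2, a subsequence of $w_h/M_h$ converges locally uniformly to a convex function $w$ with $\mu_w=0$. By (3.6), $|w|\le Cd^{1/4}$, so (A3) gives $w=0$. Local uniform convergence and (3.6) now imply that $\|w_h/M_h\|_{L^\infty(\Omega)}\to0$. This is a contradiction.

Next, $u_h-w_h\in V_{h,0}$. Theorem 2.5 and the inequality $d(x)\le2d$ on $S_x$ give
$$|u_h(z)-w_h(z)|^2\le\int_\Omega\min\{d,d(z)\}f+\int_\Omega d\,|f_h-f|,\qquad z\in\Omega_h.$$
By (1.2) and dominated convergence, the first integral tends to zero with $d(z)$. Combining this with Lemma 3.1, we obtain
$$|u_h(z)-g(z')|\le\Theta(d(z))+\eta_h.\tag{3.7}$$
Here $\Theta$ is bounded, nondecreasing and independent of $h$, with $\Theta(0+)=0$, and $\eta_h\to0$.

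In particular, the functions $u_h$ are uniformly bounded. By Lemma 3.2, every sequence $h\to0$ has a subsequence along which $u_h$ converges locally uniformly to a convex $u$ with $\mu_u=f\,dx$. By (3.7), $u$ extends continuously to $\overline\Omega$ with boundary values $g$. Thus $u$ is the unique solution of (1.1), and the whole family converges locally uniformly.

Near $\partial\Omega$, (3.7) and the uniform continuity of $u$ control the nodal error. Hence $\max_{\Omega_h}|u-u_h|\to0$. Since $I_hu\to u$ uniformly, the theorem follows. $\square$

### 3.3 A Priori Error Analysis

**Theorem 3.4.** *Let $g$ be Lipschitz and satisfy (1.3), let $0\le f\in L^\infty(\Omega)\cap BV(\Omega)$, and let $f_h(x)$ be the mean of $f$ over $S_x$. Then*
$$\max_{\Omega_h}|u-u_h|\le Ch^{1/4}|\log h|,$$
*where $C$ depends only on $f$ and $g$.*

*Proof:* We construct a smooth approximation of $u$ that solves (1.4) with nearby data, and then apply Theorem 2.5. Write $\ell(t):=2+\log(1/t)$, and set $\varepsilon:=h^{1/2}$ and $L:=\ell(\varepsilon)$.

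*Step 1: a gradient bound.* For $\alpha\in[1/2,1)$, consider the following barrier, of the type used by Caffarelli [7]:
$$b(x):=\|f\|_{L^\infty}^{1/2}\,x_2^\alpha\Big(x_1^2-\frac4{1-\alpha}\Big).$$
It is nonpositive, $\partial_{11}b\ge0$, $\partial_{22}b\ge0$, and
$$\det D^2b=2\alpha\|f\|_{L^\infty}x_2^{2\alpha-2}\big(4-(1+\alpha)x_1^2\big)\ge f.$$
Since $g$ is Lipschitz, $g(x_1,0)-Cx_2\le g(x)$ on $\partial\Omega$. By (A1) and (A3),
$$u(x)\ge g(x_1,0)-Cx_2+b(x).$$
At a given point, choose $1-\alpha=1/\ell(x_2)$. This gives $u(x)-g(x_1,0)\ge-Cx_2\ell(x_2)$, so $\partial_2u\ge-C\ell(x_2)$ by convexity. Treating the other three sides in the same way, we find
$$|\partial_iu(x)|\le C\ell(\min\{x_i,1-x_i\})\quad\text{a.e. in }\Omega,\qquad i=1,2.\tag{3.8}$$

*Step 2: smoothing.* Let $T$ be the homothety of ratio $\theta=(1+6\varepsilon)^{-1}$ that maps $[-3\varepsilon,1+3\varepsilon]^2$ onto $\overline\Omega$. The convex function $\tilde u:=u\circ T$ has Monge–Ampère density $\tilde f:=\theta^4f\circ T$. By (3.8), it has Lipschitz constant at most $CL$ on $[-2\varepsilon,1+2\varepsilon]^2$.

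Let $U:=\tilde u*\rho_\varepsilon$ on $[-\varepsilon,1+\varepsilon]^2$. Then
$$|D^kU|\le CL\varepsilon^{1-k}\quad(1\le k\le4),\qquad|U-\tilde u|+|U-u|\le CL\varepsilon\quad\text{on }\overline\Omega.\tag{3.9}$$
For the last bound, integrate (3.8) in the coordinate directions. We claim that
$$\int_\Omega d\,|\det D^2U-f|\le CL^2\varepsilon.\tag{3.10}$$

Let $\psi_1,\psi_2$ be convex functions on an interval, with Lipschitz constants at most $\Lambda$. Integrating $(\psi_1-\psi_2)'(\psi_1'\pm\psi_2')$ by parts gives
$$\int|\psi_1'-\psi_2'|^2+\Big|\int\big(|\psi_1'|^2-|\psi_2'|^2\big)\Big|\le16\Lambda\|\psi_1-\psi_2\|_{L^\infty}.\tag{3.11}$$
The function $d$ is a piecewise affine weight, and $Q_d$ consists only of integrals over the sides and diagonals of $\Omega$. Hence (3.11) gives $|Q_d(U)-Q_d(\tilde u*\rho_\eta)|\le CL^2\varepsilon$ for $\eta\le\varepsilon$. Letting $\eta\to0$, and using (2.3) and (A2), we obtain
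$$\Big|\int_\Omega d\,(\det D^2U-\tilde f)\Big|\le CL^2\varepsilon.\tag{3.12}$$

For $|y|\le\varepsilon$ and $0\le t\le1$, the maps $x\mapsto(1-t)x+tT(x-y)$ send $\Omega$ into itself. Their Jacobians are at least $\theta^2\geq 1/49$, and their $t$-derivatives are bounded by $C\varepsilon$. Since $f\in BV(\Omega)$, it follows that
$$\int_\Omega|f(x)-\tilde f(x-y)|\,dx\le C\varepsilon,\qquad|y|\le\varepsilon.\tag{3.13}$$

By Theorem 3.3 and Lemma 3.2, the solution $u$ satisfies (3.4). Thus (3.5) applies to $\tilde u$ and $\tilde f$. A geometric mean of two numbers lies between them, so
$$\begin{aligned}(f-\det D^2U)^+(x)&\le\iint\Big|f(x)-\sqrt{\tilde f(x-y)\tilde f(x-y')}\Big|\rho_\varepsilon(y)\rho_\varepsilon(y')\,dy\,dy'\\&\le2\int|f(x)-\tilde f(x-y)|\rho_\varepsilon(y)\,dy.\end{aligned}$$
Now use $|r|=r+2(-r)^+$ with $r=\det D^2U-f$. Then (3.12) and (3.13) give (3.10).

*Step 3: comparison.* On $\bigcup_xS_x$, Taylor's formula and (3.9) give
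$$|D_h^2U-D^2U|\le Ch^2L\varepsilon^{-3}=CL\varepsilon=:\sigma.$$
Put $W:=U+\frac\sigma2|x|^2$ and $F:=\det D_h^2W$. On the same set,
$$0\le D^2U\le D_h^2W\le D^2U+2\sigma I,$$
so that $0\le F-\det D^2U\le2\sigma\Delta U+4\sigma^2$. The divergence theorem gives $\int_\Omega\Delta U\le CL$. Together with (3.10) and Poincaré's inequality for $f$ on each $S_x$, this yields
$$\sum_{x\in\Omega_h}\int_{S_x}d\,|F-f_h|\le CL^2\varepsilon.\tag{3.14}$$

For each $\xi\in(-h/2,h/2)^2$, the grid function $W(\cdot+\xi)$ solves (1.4) with right-hand side $F(\cdot+\xi)$ and its own boundary values. By (3.9), $|W(\cdot+\xi)-u|\le CL\varepsilon$ on $\overline\Omega$. By (3.11),
$$\|\partial_\tau(W(\cdot+\xi)-g)\|_{L^2(\partial\Omega)}^2\le CL^2\varepsilon,$$
and nodal interpolation does not increase this seminorm. Theorem 2.5 now gives
$$\max_{\Omega_h}|u-u_h|^2\le CL^2\varepsilon+Ch^2\sum_{x\in\Omega_h}d(x)\,|F(x+\xi)-f_h(x)|.$$
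Average over $\xi$, and use $d(x)\le2d(x+\xi)$ and (3.14). The result is $\max_{\Omega_h}|u-u_h|^2\le CL^2h^{1/2}$. $\square$

**Remark 3.5 (Smooth solutions).** Suppose that $u\in C^4(\overline\Omega)$ and $f_h=f$ on $\Omega_h$. For a suitable $C_0$, the function $W=u+C_0h^2|x|^2$ satisfies $D_h^2W\ge0$ and $|\det D_h^2W-f|\le Ch^2$ on $\Omega_h$. Theorem 2.5 then gives an $O(h)$ error, even if $f$ has zeros. If $\min_{\overline\Omega}f>0$, it gives the expected $O(h^2)$ error.

## 4 Iterative Schemes

We now consider the two solvers of [4]. All iterates take the prescribed boundary values, and the initial guess is otherwise arbitrary.

The Poisson iteration is $u^{k+1}:=\mathcal Tu^k$. Estimate (2.2) gives the following result.

**Theorem 4.1.** *The Poisson iterates satisfy*
$$\|\Delta_h(u^k-u_h)\|_h\le(1-h^2)^{k/2}\|\Delta_h(u^0-u_h)\|_h.$$

The Gauss–Seidel iteration obtains $u^k$ from $u^{k-1}$ by visiting the rows from bottom to top, and each row from left to right. At each node it applies (1.5), using the most recent neighbouring values.

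Its analysis needs a Miranda–Talenti estimate that involves the iteration index. For a sequence $v^k\in V_{h,0}$, write $v^k_{j,l}:=v^k(jh,lh)$, and for $1\le j,l<N$ define
$$\begin{aligned}p^k_{j,l}&:=v^{k-1}_{j+1,l}-2v^k_{j,l}+v^k_{j-1,l},\qquad q^k_{j,l}:=v^{k-1}_{j,l+1}-2v^k_{j,l}+v^k_{j,l-1},\\r^k_{j,l}&:=\tfrac14\big(v^{k-1}_{j+1,l+1}-v^{k-1}_{j-1,l+1}-v^k_{j+1,l-1}+v^k_{j-1,l-1}\big).\end{aligned}$$
Up to the factor $h^2$, these are the entries of the discrete Hessian just after the update at $(jh,lh)$ in sweep $k$.

**Lemma 4.2.** *If $(v^k)_{k\in\mathbb Z}\subset V_{h,0}$ is square summable, then*
$$\sum_{k,j,l}\big(p^k_{j,l}q^k_{j,l}-(r^k_{j,l})^2\big)\ge4\sin^2(\pi h)\sin^4(\pi h/2)\sum_{k,j,l}(v^k_{j,l})^2.$$

*Proof:* Take the Fourier transform $\hat v(t):=\sum_kv^ke^{-2\mathrm ikt}$, for $0\le t<\pi$. By Parseval's identity, it suffices to prove the corresponding inequality for each fixed $t$.

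As in Young's analysis of linear relaxation [25], substitute $\hat v_{j,l}=e^{\mathrm it(j+l)}y_{j,l}$. After removal of the common factor $e^{\mathrm it(j+l-1)}$, the transforms of $p,q,r$ are
$$\begin{aligned}P_{j,l}&=y_{j+1,l}+y_{j-1,l}-2e^{\mathrm it}y_{j,l},\qquad Q_{j,l}=y_{j,l+1}+y_{j,l-1}-2e^{\mathrm it}y_{j,l},\\R_{j,l}&=\tfrac14\big(e^{\mathrm it}(y_{j+1,l+1}-y_{j+1,l-1})-e^{-\mathrm it}(y_{j-1,l+1}-y_{j-1,l-1})\big).\end{aligned}$$

Extend $y$ by zero in $j$, and as an odd $2N$-periodic function of $l$. Then $Q=0$ unless $1\le j<N$, and $P=0$ for $l=0,N$. Both $P\overline Q$ and $|R|^2$ are even in $l$. Hence
$$2\sum_{j,l=1}^{N-1}\big(\operatorname{Re}P\overline Q-|R|^2\big)\ge\sum_{j\in\mathbb Z}\ \sum_{l\bmod2N}\big(\operatorname{Re}P\overline Q-|R|^2\big).\tag{4.1}$$

On the mode $e^{\mathrm i(aj+bl)}$, the symbols of $P$, $Q$ and $R$ are $2(\cos a-e^{\mathrm it})$, $2(\cos b-e^{\mathrm it})$ and $-\sin b\,\sin(a+t)$, respectively. The symbol of $\operatorname{Re}P\overline Q$ is therefore
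$$4\big(1+\cos a\cos b-\cos t\,(\cos a+\cos b)\big)=16(X^2+Y^2),$$
where
$$X:=\cos\tfrac a2\cos\tfrac b2\sin\tfrac t2,\qquad Y:=\sin\tfrac a2\sin\tfrac b2\cos\tfrac t2.$$
Since $X\sin\frac b2+Y\cos\frac b2=\frac12\sin b\,\sin\frac{a+t}2$, the Cauchy–Schwarz inequality gives
$$16(X^2+Y^2)-\sin^2b\,\sin^2(a+t)\ge4\sin^2b\,\sin^4\tfrac{a+t}2.$$

By oddness, the modes $b=0,\pi$ are absent, so $\sin^2b\ge\sin^2(\pi h)$. The right-hand side of (4.1) is thus at least
$$\tfrac14\sin^2(\pi h)\sum_{j\in\mathbb Z}\ \sum_{l\bmod2N}|e^{\mathrm it}y_{j+1,l}-2y_{j,l}+e^{-\mathrm it}y_{j-1,l}|^2
\ge\tfrac12\sin^2(\pi h)\sum_{j,l=1}^{N-1}|\hat v_{j+1,l}-2\hat v_{j,l}+\hat v_{j-1,l}|^2.$$
The last sum is at least $16\sin^4(\pi h/2)\sum_{j,l}|\hat v_{j,l}|^2$, which proves the lemma. $\square$

The passage from this frequency estimate to a nonlinear iteration is in the spirit of the small gain theorem [26].

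**Theorem 4.3.** *For every $h$ there are $C_h>0$ and $\kappa_h\in(0,1)$, independent of the data and the initial guess, such that the Gauss–Seidel iterates satisfy*
$$\|u^k-u_h\|_h\le C_h\kappa_h^k\|u^0-u_h\|_h.$$

*Proof:* Fix $n\ge1$. Set $v^k:=0$ for $k<0$, and $v^k:=u^k-u_h$ for $0\le k\le n$. For $k>n$, define $v^k\in V_{h,0}$ by $p^k+q^k=0$. This is the linear Gauss–Seidel iteration for the five-point Laplacian, so the sequence is square summable.

Just after an update at $x$, the current discrete Hessian at $x$ is positive semidefinite with determinant $f_h(x)$. The same is true of $D_h^2u_h(x)$. By (1.8), we obtain $p^kq^k-(r^k)^2\le0$ for $1\le k\le n$. This inequality is immediate for $k<0$, and it holds for $k>n$ because $q^k=-p^k$.

Only $k=0$ can therefore contribute positively in Lemma 4.2, and its contribution is at most $C\sum_{j,l}(v^0_{j,l})^2$. Let $n\to\infty$, and note that any iterate may serve as the initial guess. We obtain a constant $K_h>1$, depending only on $h$, such that
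$$E_m:=\sum_{k\ge m}\|u^k-u_h\|_h^2\le K_h\|u^m-u_h\|_h^2\qquad\text{for all }m\ge0.$$
Hence $E_{m+1}\le(1-K_h^{-1})E_m$, and the assertion follows. $\square$

Theorems 2.2, 3.3, 3.4, 4.1 and 4.3 together prove Theorem 1.1.

## 5 Application to Linear Equations in Nondivergence Form

The discrete Aleksandrov estimate of Kuo and Trudinger [17] concerns monotone difference operators. In the plane, its two-sided form holds for central differences with no restriction on the anisotropy of the coefficients.

**Theorem 5.1.** *Let $A(x)$ be symmetric and positive definite for each $x\in\Omega_h$. For every grid function $F$, there is a unique $v\in V_{h,0}$ with $A:D_h^2v=F$ in $\Omega_h$. It satisfies*
$$\|v\|_{L^\infty(\Omega)}\le\tfrac14\big\|F/\sqrt{\det A}\,\big\|_h.$$

*Proof:* Let $v$ be a solution. The symmetric matrix $B=A^{1/2}(D_h^2v)A^{1/2}$ satisfies $4\det B\le(\operatorname{Tr}B)^2$. Thus $\det D_h^2v\le F^2/(4\det A)$. Corollary 2.4 and the bound $d\le1/2$ give the estimate. The square linear system is therefore injective, and hence uniquely solvable. $\square$

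## 6 Concluding Remarks

The standard nine-point scheme is well posed and converges to the Aleksandrov solution, although it is not monotone. Its two classical solvers converge globally. Each of these results comes from combining the limiting Cordes inequality with a suitable Miranda–Talenti estimate.

The proofs use the quadratic structure of the determinant in two dimensions, and a boundary aligned with the grid. They do not cover higher dimensions, curved boundaries, or singular measures as right-hand sides. We do not claim that the exponent $1/4$ is optimal, and the convergence factors proved for the solvers depend on $h$.

## References

[1] G. Awanou. On standard finite difference discretizations of the elliptic Monge–Ampère equation. *J. Sci. Comput.*, 69, 2016.

[2] G. Barles and P. E. Souganidis. Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Anal.*, 4, 1991.

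[3] J.-D. Benamou, F. Collino, and J.-M. Mirebeau. Monotone and consistent discretization of the Monge–Ampère operator. *Math. Comp.*, 85, 2016.

[4] J.-D. Benamou, B. D. Froese, and A. M. Oberman. Two numerical methods for the elliptic Monge–Ampère equation. *M2AN Math. Model. Numer. Anal.*, 44, 2010.

[5] G. Bonnet, A. Cangiani, A. Dedner, and R. H. Nochetto. Virtual element methods for a class of fully nonlinear elliptic PDEs. arXiv:2607.03850, 2026.

[6] S. C. Brenner and E. L. Kawecki. Adaptive $C^0$ interior penalty methods for Hamilton–Jacobi–Bellman equations with Cordes coefficients. arXiv:1911.05407, 2019.

[7] L. A. Caffarelli. A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity. *Ann. of Math.*, 131, 1990.

[8] X. Feng, R. Glowinski, and M. Neilan. Recent developments in numerical methods for fully nonlinear second order partial differential equations. *SIAM Rev.*, 55, 2013.

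[9] X. Feng and M. Jensen. Convergent semi-Lagrangian methods for the Monge–Ampère equation on unstructured grids. *SIAM J. Numer. Anal.*, 55, 2017.

[10] X. Feng and T. Lewis. A narrow-stencil finite difference method for approximating viscosity solutions of Hamilton–Jacobi–Bellman equations. *SIAM J. Numer. Anal.*, 59, 2021.

[11] A. Figalli. *The Monge–Ampère Equation and Its Applications*. European Mathematical Society, 2017.

[12] B. D. Froese and A. M. Oberman. Convergent filtered schemes for the Monge–Ampère partial differential equation. *SIAM J. Numer. Anal.*, 51, 2013.

[13] D. Gallistl and N. T. Tran. Convergence of a regularized finite element discretization of the two-dimensional Monge–Ampère equation. *Math. Comp.*, 92, 2023.

[14] T. Iwaniec. On the concept of the weak Jacobian and Hessian. *Report Univ. Jyväskylä*, 83, 2001.

[15] B. S. Jovanović and E. Süli. *Analysis of Finite Difference Schemes*. Springer, 2014.

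[16] N. V. Krylov. *Nonlinear Elliptic and Parabolic Equations of the Second Order*. Reidel, 1987.

[17] H.-J. Kuo and N. S. Trudinger. Linear elliptic difference inequalities with random coefficients. *Math. Comp.*, 55, 1990.

[18] T. S. Motzkin and W. Wasow. On the approximation of linear elliptic differential equations by difference equations with positive coefficients. *J. Math. Physics*, 31, 1953.

[19] M. Neilan and M. Wu. Discrete Miranda–Talenti estimates and applications to linear and nonlinear PDEs. *J. Comput. Appl. Math.*, 356, 2019.

[20] R. H. Nochetto, D. Ntogkas, and W. Zhang. Two-scale method for the Monge–Ampère equation: convergence to the viscosity solution. *Math. Comp.*, 88, 2019.

[21] A. M. Oberman. Wide stencil finite difference schemes for the elliptic Monge–Ampère equation and functions of the eigenvalues of the Hessian. *Discrete Contin. Dyn. Syst. Ser. B*, 10, 2008.

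[22] V. I. Oliker and L. D. Prussner. On the numerical solution of the equation $z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations, I. *Numer. Math.*, 54, 1988.

[23] A. Peruso. Fully discrete least-squares splitting scheme for the Monge–Ampère equation: finite element analysis and convergence. arXiv:2607.15024, 2026.

[24] I. Smears and E. Süli. Discontinuous Galerkin finite element approximation of Hamilton–Jacobi–Bellman equations with Cordes coefficients. *SIAM J. Numer. Anal.*, 52, 2014.

[25] D. Young. Iterative methods for solving partial difference equations of elliptic type. *Trans. Amer. Math. Soc.*, 76, 1954.

[26] G. Zames. On the input-output stability of time-varying nonlinear feedback systems, Part I. *IEEE Trans. Automat. Control*, 11, 1966.
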